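\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}
\title[Non-vanishing and geography]{Non-vanishing of canonical systems and the geography of irregular non-Gorenstein 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be of general type and of maximal Albanese dimension, and let $X\to Y$ be a fibration whose general fiber has positive geometric genus. We prove that $K_X$ and all its twists by $\Pic^0(Y)$ are effective, unless the Albanese map of $Y$ is composed with a rational map of degree between $2$ and $\dim Y$. This bound is attained whenever $\dim Y$ is prime. We describe the exceptions when $Y$ is a surface. As an application, we determine the negative slopes of 3-folds of Albanese dimension two and classify the extremal ones.
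\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are defined over $\mathbb C$.

Let $X$ be an irregular minimal 3-fold of general type. If $X$ is Gorenstein, then $\chi(\omega_X)>0$, and the geography problem asks for the range of $K_X^3/\chi(\omega_X)$. Zhang \cite{Zh} proved Noether and Castelnuovo inequalities for this ratio. He also showed by an example that without the Gorenstein assumption, $\chi(\omega_X)$ can be negative in Albanese dimension two. Other 3-folds with $\chi(\omega_X)<0$ had been found by Chen and Hacon \cite{CH}.

Zhang's 3-folds are fibered by curves of genus at least two over a surface of general type and of maximal Albanese dimension. Both the base and the fiber can have arbitrarily large geometric genus. Nevertheless, a general topologically trivial twist of $K_X$ has no sections. This suggests the following question in any dimension.

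\begin{ques}\label{question}
Let $f:X\to Y$ be a fibration with general fiber $F$, where $Y$ is of general type and of maximal Albanese dimension and $p_g(F)>0$. When is $K_X+f^*\alpha$ effective for all $\alpha\in\Pic^0(Y)$?
\end{ques}

If $X=Y$, then by generic vanishing \cite{GL} this asks when $\chi(\omega_X)>0$. The closest earlier results are the following.
\begin{itemize}
\item[(1)] Ein and Lazarsfeld \cite{EL} proved that $\chi(\omega_X)>0$ unless the Albanese image is fibered by tori. They also constructed 3-folds with $\chi(\omega_X)=0$, disproving a conjecture of Koll\'ar.
\item[(2)] Chen, Debarre and Jiang \cite{CDJ} classified such 3-folds. They also showed that $\Alb(X)$ has at least three simple factors when $\chi(\omega_X)=0$.
\item[(3)] Chen and Jiang \cite{CJ}, and in general Pareschi, Popa and Schnell \cite{PPS}, decomposed direct images of canonical bundles on abelian varieties. This settles Question \ref{question} for any $F$ when the Albanese image of $Y$ is not fibered by tori.
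\end{itemize}
These criteria concern the Albanese variety or the Albanese image. They give no information when, for instance, $Y$ covers a product of several elliptic curves. Our main result is a criterion in terms of the Albanese map itself.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a fibration of smooth projective varieties with general fiber $F$. Assume that $Y$ is of general type and of maximal Albanese dimension, and that $p_g(F)>0$. Let $s\le\dim Y$ be the dimension of the stabilizer of the Albanese image of $Y$. Suppose that
$$
H^0(X,\omega_X\otimes f^*\alpha)=0
$$
for some $\alpha\in\Pic^0(Y)$. Then the Albanese map of $Y$ factors through a dominant generically finite rational map $Y\dashrightarrow Y'$ of degree $d$, where
$$
2\le d\le s.
$$
If $X=Y$, we can moreover take $d\le s-1$.
\end{theorem}

For every prime $p$, the first bound is attained with $\dim Y=p$ and the second with $\dim Y=p+1$. See Example \ref{sharp}.

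\begin{coro}
Let $f:X\to Y$ be as in Question \ref{question}, and let $\delta$ be the degree of $Y$ over its Albanese image. Then $K_X+f^*\alpha$ is effective for all $\alpha\in\Pic^0(Y)$, and in particular $p_g(X)>0$, in each of the following cases:
\begin{itemize}
\item $\delta$ has no prime factor $\le\dim Y$;
\item $\delta>\dim Y$ and the monodromy group of the Albanese map is primitive.
\end{itemize}
\end{coro}

When $Y$ is a surface, we can say what the exceptions look like.

\begin{theorem}\label{surface}
Under the assumptions of Theorem \ref{main}, suppose that $\dim Y=2$. After base change by an isogeny onto $\Alb(Y)$, the following hold.
\begin{itemize}
\item[(1)] $Y$ is birational to $(C_1\times C_2)/\iota$, where each $C_i$ is a ramified double cover of an elliptic curve and $\iota$ is the diagonal involution.
\item[(2)] The monodromy of $f$ on the transcendental part of $H^{\dim F}(F,\mathbb Q)$ is scalar, and is given by the quadratic character of the cover $C_1\times C_2\dashrightarrow Y$.
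\end{itemize}
\end{theorem}

The transcendental part is defined in Section 2. Returning to geography, we find that the examples of \cite{Zh} are exactly the extremal ones.

\begin{theorem}\label{geography}
Let $X$ be a smooth projective variety of general type, of dimension $n\ge3$ and of Albanese dimension $n-1$. Let $f:X\to Y$ be a smooth model of the Albanese fibration, with fibers of genus $g$.
\begin{itemize}
\item[(1)] We have
$$
\vol(X)\ge-4(g-1)\,n!\,\chi(\omega_X),
$$
and equality occurs for every $n\ge3$ and $g\ge2$.
\item[(2)] If $n=3$ and $\chi(\omega_X)<0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\vol(X)=-24(g-1)\chi(\omega_X)$;
\item[(b)] $\chi(\omega_X)=-\chi(\omega_Y)$;
\item[(c)] after base change by an isogeny onto $\Alb(X)$, $f$ is birational to
$$
(C_1\times C_2\times C)/\iota\longrightarrow(C_1\times C_2)/\iota,
$$
where $C_1,C_2$ are as in Theorem \ref{surface}, $C$ is hyperelliptic of genus $g$, and $\iota$ acts on $C$ by the hyperelliptic involution.
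\end{itemize}
\item[(3)] For $n=3$, the non-positive values of $\chi(\omega_X)/\vol(X)$ are exactly the rational numbers in $[-\frac1{24},0]$.
\end{itemize}
\end{theorem}

\begin{remark}
The inequality in (1) is a short consequence of Kawamata's product formula \cite{Ka2} and the Severi inequality \cite{Pa,Ba,Zh2}. The substance of Theorem \ref{geography} is the classification in (2).

Our results fall short of a complete geography. Theorem \ref{main} is qualitative, and we do not bound $h^0(\omega_X\otimes f^*\alpha)$ from below by a multiple of $\vol(X)$. Nor do we improve the known inequalities for $\chi(\omega_X)>0$. In particular, we do not extend to 3-folds the sharp inequality for surfaces with birational Albanese map recently proved by Du and Ling \cite{DL}.
\end{remark}

Here is the idea of the proof of Theorem \ref{main}. Let $V$ be the transcendental cohomology of a general fiber of $X\to\Alb(Y)$. The fiber is usually disconnected, and $V$ is an induced representation of the fundamental group of an open part of the Albanese image. If non-vanishing fails, the decomposition theorem of \cite{CJ,PPS} shows that $V$ is spanned by classes which are unramified along the orbits of various subtori. We have no control on the number of these subtori. The new point is to replace them by at most $s$ components of the branch divisor. The inertia of each component generates a normal subgroup, and hence a factorization of the Albanese map, say of degree $d_j$. Counting invariants in $V$ then gives
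$$
\sum_j\frac1{d_j}\ge1.
$$
For surfaces this has to be an equality, which leads to Theorem \ref{surface}.

Sections 2 and 3 contain the notation and some lemmas on monodromy. In Section 4, we translate the vanishing of sections into a statement about $V$. The three theorems are proved in Sections 5, 6 and 7, together with the examples.

\section{Notations}
A \textit{fibration} is a surjective morphism with connected fibers. The geometric genus of a point is $1$.

Until the end of Section 6, $f:X\to Y$ is a fibration of smooth projective varieties as in Question \ref{question}, and $m=\dim F$. We write
$$
\pi:Y\to A=\Alb(Y),\qquad Z=\pi(Y),\qquad a=\pi\circ f,
$$
and
$$
h^0_a(X)=\min_{\alpha\in\Pic^0(A)}h^0(X,\omega_X\otimes a^*\alpha).
$$
Let $K\subseteq A$ be the identity component of the stabilizer of $Z$. Thus $s=\dim K$.

Fix a dense Zariski open subset $Z^\circ\subseteq Z_{\rm reg}$ such that $Y^\circ=\pi^{-1}(Z^\circ)$ is finite \'etale over $Z^\circ$ and $f$ is smooth over $Y^\circ$. For $y\in Y^\circ$ and $z=\pi(y)$, put
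$$
\Gamma=\pi_1(Z^\circ,z),\qquad H=\pi_1(Y^\circ,y)\subseteq\Gamma.
$$

A \textit{boundary divisor} is a prime divisor $D$ of $Z_{\rm reg}$ disjoint from $Z^\circ$. Small positive loops around $D$ define a conjugacy class in $\Gamma$, whose elements are the \textit{meridians} of $D$. We denote by $G(D)$ the normal subgroup they generate. We call $D$ a \textit{branch divisor} if $G(D)$ acts nontrivially on $\Gamma/H$, that is, if $G(D)\not\subseteq H$. For an abelian subvariety $B\subseteq K$, set
$$
G_B=\big\langle\,G(D)\ :\ D\text{ is a boundary divisor and }D+B\ne D\,\big\rangle.
$$

Polarizable rational variations of Hodge structure form a semisimple category. So on $Y^\circ$ we can write $R^mf_*\mathbb Q=\mathbb W\oplus\mathbb W_0$, where $\mathbb W_0$ is the largest subvariation with zero $(0,m)$-component. We call $\mathbb W$ the \textit{transcendental part}. It is nonzero since $p_g(F)>0$, and each of its nonzero subvariations has a nonzero $(0,m)$-component. Its formation commutes with finite \'etale base change, because on a Galois cover the corresponding largest subvariation is Galois invariant. If $m\le1$, then $\mathbb W=R^mf_*\mathbb Q$.

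Put $\mathbb V=\pi_*\mathbb W$. This is a direct summand of $R^ma_*\mathbb Q$ on $Z^\circ$. The fibers $W=\mathbb W_y$ and $V=\mathbb V_z$ satisfy
\begin{equation}\label{induced}
V=\bigoplus_{\gamma H\in\Gamma/H}\gamma W.
\end{equation}
In particular, an element of $\Gamma$ acting trivially on $V$ acts trivially on $\Gamma/H$.

\section{Preliminaries}

\begin{lemma}\label{loops}
Let $B\subseteq K$ be a nonzero abelian subvariety and $\ell$ a positive integer. For general $z\in Z^\circ$, put
$$
B^\circ=\{b\in B:\ z+\ell b\in Z^\circ\}.
$$
Then the image of $\pi_1(B^\circ,0)\to\Gamma$ contains $G_B$.
\end{lemma}

\begin{proof}
Over a dense Zariski open subset $S\subseteq Z/B$, the map $Z^\circ\to Z/B$ is a topological fiber bundle with connected fibers. Since $Z^\circ$ is smooth, the fundamental group of the preimage of $S$ surjects onto $\Gamma$. Hence the image $N$ of $\pi_1((z+B)\cap Z^\circ,z)$ is normal in $\Gamma$.

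A boundary divisor $D$ which is not $B$-invariant dominates $Z/B$. By generic smoothness, $z+B$ meets $D$ transversally at a smooth point of $D$ lying on no other component of $Z\setminus Z^\circ$. So $N$ contains a meridian of $D$. It follows that $G_B\subseteq N$.

Every element of $G_B$ is therefore represented by a loop in $(z+B)\cap Z^\circ$. This loop is contractible in $A$, as meridians are. It is then contractible in $z+B$, because $\pi_1(B)\to\pi_1(A)$ is injective. Thus it lifts to a loop in $B^\circ$.
\end{proof}

The next lemma is where we use that $Y$ is of general type.

\begin{lemma}\label{branch}
For every nonzero abelian subvariety $B\subseteq K$, some branch divisor is not $B$-invariant.
\end{lemma}

\begin{proof}
Let $\overline Y$ be the normalization of $Z$ in $\mathbb C(Y)$. By purity of the branch locus, $\overline Y\to Z$ is \'etale over the complement in $Z_{\rm reg}$ of the branch divisors. Note that $Z_{\rm reg}$ is $B$-invariant. If all branch divisors were $B$-invariant, then $\overline Y\to Z$ would be \'etale over a general $B$-orbit. A dense open subset of $\overline Y$ would be covered by abelian varieties of positive dimension. This is impossible for a variety of general type.
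\end{proof}

\begin{lemma}\label{count}
Let $G$ be a normal subgroup of $\Gamma$, and let $d=[G:G\cap H]$. Then
$$
\dim V^G\le\frac1d\dim V.
$$
If equality holds, then $G\cap H$ acts trivially on $W$.
\end{lemma}

\begin{proof}
Since $G$ is normal, all its orbits on $\Gamma/H$ have $d$ elements. Choose one summand of \eqref{induced} from each orbit, with $W$ among them. A $G$-invariant vector is determined by its components in the chosen summands, and each of these components is fixed by the stabilizer of its summand in $G$. Both statements follow.
\end{proof}

We will use the following results of Deligne \cite[\S4.1, \S4.2]{De}. The representation $V$ is semisimple, and the identity component of the Zariski closure of the image of $\Gamma$ in $\GL(V)$ is a semisimple group. Moreover, by the theorem of the fixed part, $\End_\Gamma(V)$ is a Hodge substructure of $\End(V)$, and this Hodge structure does not depend on $z$.

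\begin{lemma}\label{subvhs}
If $G$ is a normal subgroup of $\Gamma$, then $V^G$ defines a subvariation of Hodge structure of $\mathbb V$.
\end{lemma}

\begin{proof}
In an irreducible representation of $\Gamma$, the subspace of $G$-invariants is zero or everything. So $V^G$ is a sum of isotypic components, and the projection onto it is a central idempotent of $\End_\Gamma(V)$. The circle action defining the Hodge structure acts on $\End_\Gamma(V)\otimes\mathbb R$ by algebra automorphisms. The circle is connected and there are finitely many central idempotents, so each of them is fixed. Hence the projection has type $(0,0)$.
\end{proof}

\section{Canonical direct images and monodromy}
We recall the Chen--Jiang decomposition in the form we need.

\begin{theorem}[{\cite[Theorem A]{PPS}}]\label{CJ}
Let $a:X\to A$ be a morphism from a smooth projective variety to an abelian variety. Then
$$
a_*\omega_X\simeq\bigoplus_{i=1}^r q_i^*\mathcal F_i\otimes Q_i,
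$$
where $q_i:A\to A/B_i$ is the quotient by an abelian subvariety, $\mathcal F_i$ is a nonzero M-regular sheaf on $A/B_i$, and $Q_i\in\Pic^0(A)$ is torsion.
\end{theorem}

The only property of M-regularity used below is that every twist of a nonzero M-regular sheaf by an element of $\Pic^0$ has a nonzero section.

\begin{prop}\label{span}
If $h^0_a(X)=0$, then there are nonzero abelian subvarieties $B_1,\dots,B_r\subseteq K$, with $r\ge1$, such that
$$
V=V^{G_{B_1}}+\dots+V^{G_{B_r}}.
$$
\end{prop}

\begin{proof}
Take the $B_i$ from Theorem \ref{CJ}. Since $p_g(F)>0$, we have $r\ge1$. Since $h^0_a(X)=0$, no summand is M-regular on $A$, so $B_i\ne0$. The sheaf $a_*\omega_X$ is torsion free on $Z$, so each summand has support $Z$. Thus $B_i\subseteq K$.

The assertion does not depend on the base point, and we take $z$ general. Write $X_z=a^{-1}(z)$. The fiber of $a_*\omega_X$ at $z$ is $H^0(X_z,\omega_{X_z})$. By Serre duality, Theorem \ref{CJ} gives a decomposition
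$$
H^{0,m}(X_z)=H^m(X_z,\mathcal O_{X_z})=U_1\oplus\dots\oplus U_r,
$$
where $U_i$ consists of the linear forms which kill all summands except the $i$-th one.

We claim that $G_{B_i}$ fixes every element of $U_i\subseteq H^m(X_z,\mathbb C)$. Put $B=B_i$, and let $\ell$ be the order of $Q_i$. Consider
$$
\mu:B\to A,\qquad b\mapsto z+\ell b,
$$
and let $h:T\to B$ be the base change of $a$ by $\mu$. Then $T$ is \'etale over a general fiber of $X\to Z/B$. So it is smooth and projective of pure dimension $m+\dim B$, possibly disconnected, and $h^{-1}(0)=X_z$. Generic base change over $Z/B$, followed by \'etale base change, gives
$$
h_*\omega_T\simeq\mu^*a_*\omega_X.
$$
The $i$-th summand on the right is a trivial vector bundle. Therefore every $u\in U_i$ is the value at $0$ of a homomorphism $h_*\omega_T\to\mathcal O_B\simeq\omega_B$.

By Koll\'ar \cite[Theorem 3.1]{Ko2}, $h_*\omega_T$ is a direct summand of $Rh_*\omega_T$. So this homomorphism comes from an element of
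$$
\Hom(Rh_*\omega_T,\omega_B)\simeq\Hom(\omega_T,\omega_T[m])=H^m(T,\mathcal O_T).
$$
The first isomorphism is Grothendieck duality, which restricts to Serre duality on the smooth fibers of $h$. Hence $u$ is the restriction to $X_z$ of a class in $H^{0,m}(T)\subseteq H^m(T,\mathbb C)$. It is thus invariant under $\pi_1(B^\circ,0)$, and the claim follows from Lemma \ref{loops}.

Now put $V'=\sum_iV^{G_{B_i}}$. Projecting from $H^m(X_z,\mathbb C)$ to $V_{\mathbb C}$, we see that $V^{0,m}\subseteq V'_{\mathbb C}$. By Lemma \ref{subvhs}, $V'$ defines a subvariation of $\mathbb V$. Let $\mathbb V''$ be a complement. Its $(0,m)$-component is zero.

Suppose that $\mathbb V''\ne0$. The inclusion $\mathbb V''\subseteq\pi_*\mathbb W$ gives by adjunction a nonzero morphism $\pi^*\mathbb V''\to\mathbb W$. Its image is a nonzero subvariation with zero $(0,m)$-component, contrary to the definition of $\mathbb W$. Hence $V'=V$.
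\end{proof}

\section{Proof of Theorem \ref{main}}
By assumption $h^0_a(X)=0$. Let $B_1,\dots,B_r$ be as in Proposition \ref{span}. In particular, $K\ne0$.

We construct abelian subvarieties $K=K_0\supsetneq K_1\supsetneq\cdots$ and branch divisors $D_1,D_2,\dots$ as follows. If $K_{j-1}\ne0$, use Lemma \ref{branch} to choose a branch divisor $D_j$ which is not $K_{j-1}$-invariant. Let $K_j$ be the identity component of the stabilizer of $D_j$ in $K_{j-1}$. The dimension drops at each step, so $K_l=0$ for some $l\le s$.

An abelian subvariety of $K$ preserving all of $D_1,\dots,D_l$ lies in $K_l$. So for each $i$ there is a $j$ such that $D_j$ is not $B_i$-invariant. For this $j$ we have $G(D_j)\subseteq G_{B_i}$, and therefore $V^{G_{B_i}}\subseteq V^{G(D_j)}$. Proposition \ref{span} now gives
\begin{equation}\label{fewer}
V=V^{G(D_1)}+\dots+V^{G(D_l)}.
\end{equation}

Put $d_j=[G(D_j):G(D_j)\cap H]$. Since $D_j$ is a branch divisor, $d_j\ge2$. The subgroup $G(D_j)H$ contains $H$ with index $d_j$. It defines an intermediate finite \'etale cover
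$$
Y^\circ\longrightarrow Y_j^\circ\longrightarrow Z^\circ,
$$
in which the first map has degree $d_j$. By \eqref{fewer} and Lemma \ref{count},
$$
\sum_{j=1}^l\frac1{d_j}\ge1.
$$
Hence $l\ge2$, and $d_j\le l\le s$ for some $j$. This proves the first statement.

If $X=Y$, then $V$ is the permutation representation on $\Gamma/H$. The line $V^\Gamma$ is contained in every term of \eqref{fewer}. Dividing by this line, we get
$$
\dim V-1\le\sum_{j=1}^l\Big(\frac{\dim V}{d_j}-1\Big).
$$
Since $l\ge2$, it follows that $\sum_j1/d_j>1$. So $d_j\le l-1\le s-1$ for some $j$. \qed

\begin{example}\label{sharp}
Let $p$ be a prime. For $i\in\mathbb F_p$, let $C_i\to E_i$ be a ramified $\mathbb F_p$-cover of an elliptic curve. Let $C\to\mathbb P^1$ be an $\mathbb F_p$-cover with $g(C)\ge2$. The group
$$
\Lambda=\Big\{(h_i)\in\mathbb F_p^{\,p}:\ \sum_ih_i=0\Big\}
$$
acts on $\prod_iC_i$, and we let it act on $C$ through $\sum_i ih_i$. Take for $f:X\to Y$ a smooth model of
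$$
\Big(\prod_iC_i\times C\Big)\Big/\Lambda\longrightarrow\Big(\prod_iC_i\Big)\Big/\Lambda.
$$
The map $Y\to\prod_iE_i$ has degree $p$ and is branched along an ample divisor. So $Y$ is of general type by \cite[Theorem 13]{Ka1}. All invariant holomorphic $1$-forms come from the $E_i$, and there is no nontrivial intermediate \'etale cover. Hence this map is the Albanese map of $Y$.

A character of $\mathbb F_p^{\,p}\times\mathbb F_p$ which is trivial on $\Lambda$ has the form $((t-iu)_i,u)$ with $t,u\in\mathbb F_p$. Consider its contribution to $H^0(\omega_X\otimes f^*\alpha)$ in the K\"unneth formula, where $\alpha=\boxtimes_i\alpha_i$ and all $\alpha_i$ are nontrivial. If $u=0$, it has the factor $H^0(\omega_{\mathbb P^1})=0$. If $u\ne0$, it has the factor $H^0(E_i,\alpha_i)=0$ for $i=t/u$. Thus $h^0_a(X)=0$, and the only possible degree in Theorem \ref{main} is $d=p=\dim Y$.

Now take instead for $C$ a ramified $\mathbb F_p$-cover of an elliptic curve. Then $X$ is of general type and of maximal Albanese dimension $p+1$, with Albanese map of degree $p^2$. The same computation gives $\chi(\omega_X)=0$. So the second bound in Theorem \ref{main} is attained as well. For this last construction, see \cite{EL} when $p=2$, and compare \cite{CDJ,DJL}.
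\end{example}

\begin{example}
It is not enough to assume that $X$, rather than $Y$, is of general type. Let $\lambda_i$ be a nonconstant rational function on an elliptic curve $E_i$, for $i=1,2$. Let $X$ be a smooth model of the bidouble cover of $E_1\times E_2\times\mathbb P^1$ given by
$$
u^2=x(x-1)(x-\lambda_1),\qquad v^2=x(x-1)(x-\lambda_2).
$$
Then $X\to Y=E_1\times E_2$ is a genus two fibration of maximal variation, so $X$ is of general type \cite{Vi}. Of the three intermediate double covers, two are birational to the product of a surface with one of the $E_i$, and the third is a conic bundle. Hence $h^0_a(X)=0$, although the Albanese map of $Y$ is an isomorphism.
\end{example}

\section{Proof of Theorem \ref{surface}}
By Theorem \ref{main} we have $s=2$. So $Z=A$ is an abelian surface. Let $B_1,\dots,B_r$ be as in Proposition \ref{span}.

\textbf{Step 1}. We split $V$ into two halves.

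Let $D$ be a branch divisor. If no $B_i$ preserved $D$, its meridians would lie in every $G_{B_i}$. They would act trivially on $V$ and hence on $\Gamma/H$, which is absurd. So after renumbering, $B_1$ is an elliptic curve and $D$ is one of its translates.

Let $G'$ be the subgroup generated by the meridians of those boundary divisors which are translates of $B_1$, and let $G''=G_{B_1}$. Both are normal in $\Gamma$. If $B_i\ne B_1$, then $G'\subseteq G_{B_i}$. Therefore
$$
V=V^{G'}+V^{G''}.
$$
We have $G'\not\subseteq H$ by the choice of $B_1$, and $G''\not\subseteq H$ by Lemma \ref{branch}. By Lemma \ref{count}, each of the two subspaces has dimension at most $\frac12\dim V$. So equality holds for both, and we obtain:
\begin{itemize}
\item $V=V^{G'}\oplus V^{G''}$;
\item $G'\cap H$ and $G''\cap H$ have index two in $G'$ and $G''$ respectively;
\item $G'\cap H$ and $G''\cap H$ act trivially on $W$.
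\end{itemize}

\textbf{Step 2}. We compute the local monodromies.

Denote images in $\GL(V)$ by a bar. The groups $\overline{G'}$ and $\overline{G''}$ preserve the splitting of Step 1, and on each summand one of them acts trivially. So they commute.

The group $G=G'G''$ is generated by all meridians. Hence $\Gamma/G=\pi_1(A)$. Since $\pi$ is the Albanese map, $H$ surjects onto $\pi_1(A)$. So $G$ acts transitively on $\Gamma/H$.

The subgroup $\overline{G'\cap H}$ is normal in $\overline{G'}$ and commutes with $\overline{G''}$. Thus it is normal in $\overline G$. It acts trivially on $W$, so by transitivity it acts trivially on all summands in \eqref{induced}. The same applies to $G''\cap H$. We conclude that
$$
\overline{G'}=\{1,\iota_1\},\qquad\overline{G''}=\{1,\iota_2\}
$$
for two involutions $\iota_1,\iota_2$. The fixed space of $\iota_1$ is $V^{G'}$, so $\iota_1=-1$ on $V^{G''}$. Likewise, $\iota_2=-1$ on $V^{G'}$. Hence
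$$
\iota_1\iota_2=-1\quad\text{on }V.
$$
This element fixes every summand in \eqref{induced}. So $[\Gamma:H]=2$, and the stabilizer of $W$ in $\overline G$ is $\{\pm1\}$.

Project the sum in Proposition \ref{span} onto $V^{G'}$. We find an index $j$ and a nonzero vector of $V^{G'}$ fixed by $G_{B_j}$. A meridian acting as $\iota_2$ cannot belong to $G_{B_j}$, so its divisor is $B_j$-invariant. Such meridians exist, and their divisors are not translates of $B_1$. Thus $B_j$ is an elliptic curve different from $B_1$, and we may take $j=2$. In summary, every meridian acts as $1$, $\iota_1$ or $\iota_2$, and those acting as $\iota_i$ belong to translates of $B_i$.

\textbf{Step 3}. We pass to an isogeny.

The group $\overline\Gamma$ has the finite normal subgroup $\overline G$ with abelian quotient. So the identity component of its Zariski closure is abelian. This component is also semisimple, and hence trivial. Thus $\overline\Gamma$ is finite, say of order $e$.

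Make the base change by multiplication by $e$ on $A$. This replaces $\Gamma$ by the preimage of $e\,\pi_1(A)$, which is generated by $G$ and by $e$-th powers. So we may assume that
$$
\overline\Gamma=\langle\iota_1\rangle\times\langle\iota_2\rangle.
$$
The two projections are quadratic characters $\epsilon_1,\epsilon_2$ of $\Gamma$. The character $\epsilon_i$ is ramified exactly over a nonempty finite set of points of $E_i=A/B_i$.

After base change by multiplication by $2$, this set has even cardinality. Then $\epsilon_i$ agrees, up to an unramified quadratic character, with the character of a ramified double cover $C_i\to E_i$. One more multiplication by $2$ kills the unramified character. Finally, there is an isogeny $E_1\times E_2\to A$ whose composition with $A\to E_1\times E_2$ is multiplication by an integer. Pulling back by it, and replacing each $C_i$ by an \'etale cover, we may assume that $A=E_1\times E_2$.

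The Galois cover of $A$ with group $\overline\Gamma$ is now $C_1\times C_2$. By Step 2, $Y$ is birational to its quotient by $\iota=\iota_1\iota_2$, and $\iota$ acts on $W$ as $-1$. This proves both statements. \qed

\section{Proof of Theorem \ref{geography}}
Here $\Alb(Y)=\Alb(X)$, and $Y$ is of maximal Albanese dimension, but not necessarily of general type. We keep the notations $\pi$, $a$ and $h^0_a(X)$.

\begin{lemma}\label{chi}
We have $\chi(\omega_X)=h^0_a(X)-\chi(\omega_Y)$.
\end{lemma}

\begin{proof}
By Koll\'ar \cite{Ko1,Ko2}, $R^1f_*\omega_X\simeq\omega_Y$, and $R^j\pi_*(f_*\omega_X)=0$ for $j>0$ because $\pi$ is generically finite. Therefore
$$
\chi(\omega_X)=\chi(f_*\omega_X)-\chi(\omega_Y)=\chi(a_*\omega_X)-\chi(\omega_Y).
$$
A general twist of $a_*\omega_X$ has no higher cohomology \cite{Ha}. Hence $\chi(a_*\omega_X)=h^0_a(X)$.
\end{proof}

\begin{proof}[Proof of \textup{(1)}]
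We may assume that $\chi(\omega_X)<0$. Then $\chi(\omega_Y)>0$ by Lemma \ref{chi}, so $Y$ is of general type. The Severi inequality \cite{Pa,Ba,Zh2} and Kawamata's product formula \cite{Ka2} state that
$$
\vol(Y)\ge2(n-1)!\,\chi(\omega_Y),\qquad\vol(X)\ge n(2g-2)\vol(Y).
$$
Together with Lemma \ref{chi}, they give
\begin{equation}\label{refined}
\vol(X)\ge4(g-1)\,n!\,\big(h^0_a(X)-\chi(\omega_X)\big).
\end{equation}
This proves the inequality.

For equality, we use the construction of \cite{Zh} in dimension $n$. Write $n-1=n_1+n_2$ with $n_i\ge1$. Let $T_i$ be a double cover of an abelian $n_i$-fold, branched along a smooth ample divisor. Put $\chi_i=\chi(\omega_{T_i})$, so that $\vol(T_i)=2\,n_i!\,\chi_i$. Let $C$ be hyperelliptic of genus $g$, and let $X$ be a resolution of $(T_1\times T_2\times C)/\iota$, where $\iota$ is the diagonal involution. Then $X$ has Albanese dimension $n-1$ and Albanese fiber $C$.

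The fixed locus of $\iota$ has codimension three, so the quotient has terminal singularities. Hence
$$
\vol(X)=\frac12\cdot\frac{n!}{n_1!\,n_2!}\vol(T_1)\vol(T_2)(2g-2)=4(g-1)\,n!\,\chi_1\chi_2.
$$
The invariant and anti-invariant parts of $\chi(\omega)$ are $(0,\chi_i)$ for $T_i$ and $(-1,g)$ for $C$. So $\chi(\omega_X)=-\chi_1\chi_2$, and equality holds.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
By \eqref{refined}, (a) implies $h^0_a(X)=0$. This is (b), by Lemma \ref{chi}. The computation above shows that (c) implies (a), since $\vol$ and $\chi$ are multiplicative in \'etale covers.

Assume (b). Then $h^0_a(X)=0$ and $Y$ is of general type, so Theorem \ref{surface} applies. Make the base change given there. The local system $R^1f_*\mathbb Z$ becomes trivial on a dense open subset of $C_1\times C_2$. By the theorem of the fixed part, its polarized Hodge structure is constant there. By the Torelli theorem, the fibers over this open subset are isomorphic to one curve $C$.

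Thus, over a dense open subset of $Y$, the map $f$ is an \'etale locally trivial bundle with monodromy in $\Aut(C)$. Since $g\ge2$, the group $\Aut(C)$ acts faithfully on $H^1(C,\mathbb Z)$. So the bundle becomes trivial on $C_1\times C_2$, and $\iota$ acts on $C$ by an involution inducing $-1$ on $H^1(C,\mathbb Z)$. The quotient of $C$ by this involution is $\mathbb P^1$. This proves (c).
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
By (1), $\chi(\omega_X)/\vol(X)\ge-\frac1{24}$. Conversely, fix integers $u\ge0$ and $b\ge1$. Let $C_1$ be a double cover of a curve of genus $u+1$ with $2b$ branch points. Let $C_2$ be a genus two double cover of an elliptic curve, and let $C$ be a genus two curve with its hyperelliptic involution. A resolution $X$ of $(C_1\times C_2\times C)/\iota$ is of general type and has Albanese dimension two.

For the three curves, the invariant and anti-invariant parts of $\chi(\omega)$ are $(u,u+b)$, $(0,1)$ and $(-1,2)$. Hence
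$$
\chi(\omega_X)=u-b,\qquad\vol(X)=24(2u+b).
$$
As $u/b$ runs over $\mathbb Q\cap[0,1]$, the ratio runs over $\mathbb Q\cap[-\frac1{24},0]$.
\end{proof}

\end{document}
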